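# A short proof of the boundary behaviour of the toric CR Yamabe energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Legendre, Scarpa and Tønnesen-Friedman showed that the toric CR Yamabe energy is asymptotically non-positive along strictly convex rays of symplectic potentials. They also showed that it tends to $-\infty$ when the Hessian degenerates to high enough order. We deduce both statements from the behaviour of one quantity, the integral of the trace of the inverse Hessian, using two fixed smooth test functions. Separately, we show that the first limit is zero when the asymptotics are uniform, and we find the optimal order of degeneration in the second statement.

## 1. The theorem and what is new

Let $(N^{2n+1},D,\mathbb T)$ be a compact toric contact manifold of Reeb type. Fix a Reeb field in $\operatorname{Lie}\mathbb T$, with contact form $\eta$ and moment polytope
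$$P=\{x\in\mathbb R^n:\ \ell_a(x)\ge0\ \text{for all }a\}.$$
Put $\nu_a=d\ell_a$ and $\varphi_P=\frac12\sum_a\ell_a\log\ell_a$.

A *symplectic potential* is a function $\varphi\in\varphi_P+C^\infty(P)$ whose restrictions to $P^\circ$ and to the interior of each face have positive definite Hessian. Let $\mathcal S$ be the set of these. Each $\varphi\in\mathcal S$ determines a CR structure $J_\varphi$ on $D$ for which $\eta$ is Sasaki.

The *CR Yamabe energy* $Y(\varphi)$ is the infimum, over positive contact forms, of the volume-normalised total Tanaka–Webster scalar curvature of $J_\varphi$. The infimum over $\mathbb T$-invariant forms is denoted $Y^{\mathbb T}(\varphi)$. Since $Y\le Y^{\mathbb T}$, the following theorem applies to both.

**Theorem 1** ([LST, Theorem 1.4]). *Let $\varphi_t$ be a path of smooth functions on $P^\circ$, and let $G_t=\operatorname{Hess}\varphi_t$.*

**(a)** *Suppose that $\varphi_t\in\mathcal S$ for large $t$, and that $t^{-k}G_t\to\operatorname{Hess}\varphi_\infty$ locally uniformly in $P^\circ$, where $k>0$ and $\varphi_\infty$ is smooth and strictly convex. Then*
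$$\limsup_{t\to\infty}Y^{\mathbb T}(\varphi_t)\le0 .$$

**(b)** *Suppose that $\varphi_t\in\mathcal S$ for $t<T$, and that $G_t\to G_T$ pointwise as $t\to T^-$. Suppose that for some $x_T\in P^\circ$, some unit vector $v$ and some $\alpha>0$,*
$$\langle v,G_T(x)v\rangle=O(|x-x_T|^{\,n-1+\alpha}).$$
*Then $Y^{\mathbb T}(\varphi_t)\to-\infty$ as $t\to T^-$.*

The wording differs from that of [LST] in three places.

* The paths in [LST] have the form $\varphi_t=t^k\varphi_\infty+O(t^{k-1})$, and this expansion is used there at the level of Hessians. It implies the convergence assumed in (a).
* The conclusion of (a) is written there as "$\lim\le0$". What is proved [LST, Proposition 4.3] is that the energy is eventually below each $\delta>0$, which is the statement above. Proposition 3 below addresses the existence of the limit.
* In the printed hypothesis of (b), the Hessian is evaluated at $x_T$. This is a misprint for $x$; see [LST, Corollary 4.2].

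**The known proof.** The only earlier proof I know is in [LST, §4]. For (a), it uses a three-parameter family of concentrating conformal factors. It estimates the boundary, volume and Hessian terms separately, and tunes the parameters before letting $t\to\infty$. For (b), it extends the functional to piecewise-linear factors, whose Hessians are measures. It then uses a $t$-dependent family of these factors, and balances a shrinking radius against the size of $G_t$.

**The new proof.** We test with an arbitrary bump function and with $\sqrt{A+|x|^2}$. These bound $Y^{\mathbb T}$ in terms of $\int\operatorname{tr}G_t^{-1}$. In (a) this integral, taken over a suitable ball, tends to $0$. In (b) it tends to $\infty$, because a smooth function that is $O(|x|^{n-1+\alpha})$ is automatically $O(|x|^n)$, and $|x|^{-n}$ is not integrable. No concentration, singular test function or balancing of parameters is needed.

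The proof is in §3. It uses only the classical formulas recalled in §2, and no result of [LST].

Section 4 is not needed for Theorem 1. It contains two additions:

* the limit in (a) exists and equals $0$ under uniform asymptotics;
* for $n\ge2$ the exponent in (b) can be lowered to $n-1$, which is optimal for smooth potentials.

**Credit.** The use of a test function whose Hessian has a sign comes from [LST]. Hall and Murphy [HM] inserted convex functions into Donaldson's formula to bound integrals of the inverse Hessian when the scalar curvature is non-negative. Inequality (4) below is a Yamabe analogue of their estimate. Legendre and Sena-Dias [LS, §3.1], following Abreu and Freitas, made the first invariant eigenvalue small by fixing a test function and shrinking the inverse Hessian. Our proof of (a) follows the same principle.

## 2. Classical formulas

**The Yamabe quotient** [JL]. For smooth $u>0$ on $N$, the normalised total scalar curvature of $u^{2/n}\eta$ is
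$$Q_\varphi(u)=\|u\|_p^{-2}\int_N\big(\kappa\,|d_bu|^2+S\,u^2\big),\qquad p=2+\tfrac2n. \tag{1}$$
Here $S$ is the scalar curvature of $(J_\varphi,\eta)$, and $d_bu=du|_D$. The constant $\kappa>0$ depends only on $n$; it equals $4(n+1)/n$ in the conventions of [LST].

**The toric dictionary** [Gu, Ab, ACGT]. Smooth functions on $P$ pull back to smooth invariant functions on $N$. The volume form of $\eta$ pushes forward to a constant multiple of $dx$. As in [LST], we normalise this constant, which does not depend on $\varphi$, to $1$. The matrix $H=(\operatorname{Hess}\varphi)^{-1}$ extends smoothly to $P$, and
$$|d_bu|^2=\langle\nabla u,H\nabla u\rangle,\qquad S=-\sum_{i,j}\partial_i\partial_jH^{ij}.$$
On the facet $\{\ell_a=0\}$ we have $H\nu_a=0$ and $d\langle\nu_a,H\nu_a\rangle=2\nu_a$.

**Donaldson's formula** [Do, Lemma 3.3.5]. On the facet $\{\ell_a=0\}$, let $d\sigma$ be Euclidean area divided by $|\nu_a|$. For $w\in C^\infty(P)$,
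$$\int_PSw\,dx=2\int_{\partial P}w\,d\sigma-\int_P\operatorname{tr}(H\operatorname{Hess}w)\,dx .$$
This is the divergence theorem for $H\nabla w-w\operatorname{div}H$. By the boundary conditions, the outward normal component of this field is $2w/|\nu_a|$.

Taking $w=u^2$ and substituting in (1) gives
$$Q_\varphi(u)=\|u\|_p^{-2}\Big(2\int_{\partial P}u^2\,d\sigma+\int_P\operatorname{tr}(HM_u)\,dx\Big), \tag{2}$$
where
$$M_u=\kappa\,\nabla u\,\nabla u^{\top}-\operatorname{Hess}(u^2).$$
This is the toric formula of [LST], written in the variable $u$. The potential enters only through $H$.

The inequality $Y^{\mathbb T}(\varphi)\le Q_\varphi(u)$ holds for every smooth $u\ge0$ on $P$ with $u\not\equiv0$. To see this, apply it to $u+\delta$ and let $\delta\to0$.

## 3. Proof of Theorem 1

**Lemma 2.** *Let $B\subset P^\circ$ be a closed ball. There are positive constants $C_B$, $C$ and $c$ such that, for every $\varphi\in\mathcal S$,*
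$$Y^{\mathbb T}(\varphi)\le C_B\int_B\operatorname{tr}H\,dx, \tag{3}$$
$$Y^{\mathbb T}(\varphi)\le C-c\int_P\operatorname{tr}H\,dx. \tag{4}$$

*Proof.* Since $H\ge0$, a bound $M_u\le\lambda I$ gives $\operatorname{tr}(HM_u)\le\lambda\operatorname{tr}H$.

For (3), insert into (2) a bump function supported in $B$. The boundary term vanishes, and $M_u$ is bounded and supported in $B$.

For (4), insert $u=\sqrt{A+|x|^2}$ with $A=\kappa\max_P|x|^2$. Then
$$M_u=\frac{\kappa\,xx^{\top}}{A+|x|^2}-2I\le-I.\qquad\blacksquare$$

Write $H_t=G_t^{-1}$.

**Proof of (a).** Choose a closed ball $B\subset P^\circ$ on which $\operatorname{Hess}\varphi_\infty$ is positive definite. Then $t^kH_t\to(\operatorname{Hess}\varphi_\infty)^{-1}$ uniformly on $B$. By (3), $Y^{\mathbb T}(\varphi_t)\le C't^{-k}$ for large $t$.

Such a ball exists even if strict convexity is understood in the sense that allows the Hessian to degenerate. Indeed, after translating and subtracting an affine function, $\varphi_\infty$ vanishes at $0\in P^\circ$ and is positive elsewhere. For small $\varepsilon>0$, the function $\varphi_\infty-\varepsilon|x|^2$ is positive on a fixed small sphere about $0$. It therefore has a minimum inside that sphere, and there $\operatorname{Hess}\varphi_\infty\ge2\varepsilon I$. $\blacksquare$

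**Proof of (b).** Put $g_t=\langle v,G_tv\rangle$. For $t<T$, the least eigenvalue of $G_t$ is positive and at most $g_t$. Hence $\operatorname{tr}H_t\ge1/g_t$.

The smooth function $g_T\ge0$ is $o(|x-x_T|^{n-1})$, so its Taylor polynomial of degree $n-1$ at $x_T$ vanishes. Thus $g_T\le K|x-x_T|^n$ on a ball $B$ about $x_T$, for some $K>0$. By Fatou's lemma,
$$\liminf_{t\to T^-}\int_P\operatorname{tr}H_t\,dx\ \ge\ \int_B\frac{dx}{g_T}\ \ge\ \frac1K\int_B\frac{dx}{|x-x_T|^n}=\infty .$$
Now (4) gives $Y^{\mathbb T}(\varphi_t)\to-\infty$. $\blacksquare$

This completes the proof of Theorem 1.

**Remark.** The values of $\kappa$ and $p$ played no role. The same proof therefore gives Theorem 1 for the Riemannian Yamabe constant of compact toric Kähler manifolds of complex dimension $n\ge2$. An adaptation to that functional is suggested in [LST, §1.2].

## 4. Beyond Theorem 1

We use two elementary facts. First, (1) and Hölder's inequality give, for any constant $K\ge0$,
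$$S\ge-K\quad\Longrightarrow\quad Y^{\mathbb T}(\varphi)\ge Y(\varphi)\ge-K\operatorname{vol}(P)^{1/(n+1)}. \tag{5}$$
Second, let $L=\log\det\operatorname{Hess}\varphi$. Differentiating the inverse matrix and using the symmetry of third derivatives gives
$$\operatorname{div}H=-H\nabla L,\qquad\text{so}\qquad S=\operatorname{div}(H\nabla L). \tag{6}$$

### 4.1. The limit in (a)

**Proposition 3.** *Suppose that $\varphi_t\in\mathcal S$ and $t^{-k}(\varphi_t-\varphi_P)\to\varphi_\infty$ in $C^4(P)$, where $k>0$ and $\varphi_\infty$ is smooth with $\operatorname{Hess}\varphi_\infty>0$ on $P$. Then $Y(\varphi_t)$ and $Y^{\mathbb T}(\varphi_t)$ are $O(t^{-k})$. In particular, both tend to $0$.*

This covers the rays $\varphi_0+t\varphi_\infty$ with such a $\varphi_\infty$. The cancellation in the proof reflects the non-negative holomorphic sectional curvature of Kähler reductions of flat space; see [Zh, Theorem 3.1]. We do not use that result.

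*Proof.* The upper bound was proved in §3. Put $\tau=t^k$. By (5), it suffices to show that $S\ge-C/\tau$ on $P^\circ$.

Write $\varphi=\varphi_t=\varphi_P+h$. For large $t$ we have $\|h\|_{C^4}=O(\tau)$ and, for some fixed $c>0$,
$$G_t\ \ge\ \sum_a\frac{\nu_a\nu_a^\top}{2\ell_a}+c\tau I .$$
Fix $x\in P^\circ$, and for covectors put $\|\xi\|^2=\langle\xi,H_t(x)\xi\rangle$. This is the norm dual to $G_t(x)$. The last inequality and Cauchy–Schwarz therefore give, for all scalars $b_a$ and covectors $\zeta$,
$$\Big\|\sum_ab_a\nu_a+\zeta\Big\|^2\le\sum_a2\ell_ab_a^2+\frac{|\zeta|^2}{c\tau}. \tag{7}$$

Choose a $G_t(x)$-orthonormal basis $e_1,\dots,e_n$, so that $|e_i|=O(\tau^{-1/2})$. Let subscripts denote derivatives along these constant vectors. At $x$, formula (6) becomes
$$S=\sum_j(L_{jj}-L_j^2)=\sum_{i,j}\varphi_{iijj}-\sum_{i,j}\|d\varphi_{ij}\|^2-\Big\|\sum_id\varphi_{ii}\Big\|^2. \tag{8}$$

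Put $W=\sum_a\|\nu_a\|^4/\ell_a^3$. The first term on the right of (8) equals $W+O(1/\tau)$. Also
$$d\varphi_{ij}=-\sum_a\frac{\nu_a(e_i)\,\nu_a(e_j)}{2\ell_a^2}\,\nu_a+dh_{ij},\qquad|dh_{ij}|=O(1).$$
By (7), each of the two subtracted terms in (8) is at most $W/2+O(1/\tau)$. All constants are independent of $x$, so $S\ge-C/\tau$. $\blacksquare$

### 4.2. The optimal exponent in (b)

Adding a smoothed version of the piecewise-linear test function of [LST] to ours reaches the borderline exponent.

**Proposition 4.** *Let $\varphi_t\in\mathcal S$ for $t<T$. Let $\Sigma\subset P^\circ$ be a closed $(n-1)$-disc orthogonal to a unit vector $v$; for $n=1$ this means a point with counting measure. Suppose that $\langle v,G_tv\rangle\to g$ pointwise on $\Sigma$ as $t\to T^-$, and that $\int_\Sigma1/g=\infty$. Then $Y^{\mathbb T}(\varphi_t)\to-\infty$.*

*Proof.* Choose Euclidean coordinates in which $v$ is the first basis vector and $\Sigma\subset\{x_1=0\}$. Let $R=\max_P|x|$. For $0<\varepsilon\le1$ put
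$$\rho(x_1)=\sqrt{x_1^2+\varepsilon^2},\qquad u=\sqrt{\kappa(R+1)^2+|x|^2+\rho}\,.$$
Then $\kappa|\nabla u|^2\le1$, so $M_u\le-\rho''vv^\top$. Also $u$ lies between positive constants independent of $\varepsilon$. Hence (2) gives
$$Y^{\mathbb T}(\varphi)\le C-c\int_P\rho''\,\langle v,Hv\rangle\,dx ,$$
with $C,c>0$ independent of $\varepsilon$ and $\varphi$.

We have $\rho''\ge0$, and $\rho''\to2\delta_0$ as $\varepsilon\to0$. Restricting the integral to a thin cylinder over $\Sigma$ and passing to the limit gives
$$Y^{\mathbb T}(\varphi)\le C-2c\int_\Sigma\langle v,Hv\rangle .$$
Finally, $\langle v,H_tv\rangle\ge1/\langle v,G_tv\rangle$ by Cauchy–Schwarz, and Fatou's lemma concludes the proof. $\blacksquare$

This has three consequences.

* Part (b) needs no regularity of the limit $G_T$. Its hypothesis is needed only on a hyperplane, as in [LST, Corollary 4.2].
* For $n\ge2$, part (b) holds with $\alpha=0$.
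* If $\dim N\le7$ and $\varphi_T$ is smooth, every interior degeneration of the Hessian forces $Y^{\mathbb T}\to-\infty$. The reason is that a smooth non-negative function vanishes to at least second order at each zero.

A smooth non-negative function vanishes to even or infinite order at a zero. The next example shows that no even order below $n-1$ suffices.

**Proposition 5.** *Let $0\in P^\circ$ and let $m\ge2$ be even. There is a function $\psi$, equal to a positive multiple of $|x|^{m+2}$ near $0$, such that*
$$\varphi_t=\psi+(1-t)|x|^2\in\mathcal S\qquad(0\le t<1)$$
*and the following holds. If $m\ge n-1$, then $Y^{\mathbb T}(\varphi_t)\to-\infty$ as $t\to1^-$. If $m\le n-2$, then $Y(\varphi_t)$ stays bounded below, although $G_1=O(|x|^m)$.*

*Proof.* Take $\chi\in C_c^\infty(P^\circ)$ equal to $1$ on an open ball $B$ about $0$, and put
$$\psi=(1-\chi)\varphi_P+A|x|^{m+2}.$$
Choose $A>0$ so large that $\operatorname{Hess}\psi>0$ on the compact set $\operatorname{supp}\chi\setminus B$. Then $\operatorname{Hess}\psi>0$ on $P^\circ\setminus\{0\}$. Near $\partial P$, the function $\psi$ agrees with the symplectic potential $\varphi_P+A|x|^{m+2}$. Thus $\varphi_t\in\mathcal S$ for $t<1$. The case $m\ge n-1$ follows from Proposition 4.

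Now let $m\le n-2$. The matrix $F=(\operatorname{Hess}\psi)^{-1}$ is smooth and positive semidefinite on $P\setminus\{0\}$. Hence
$$H_t=F\,(I+2(1-t)F)^{-1}$$
is smooth on $[0,1]\times(P\setminus\{0\})$. So $S$ is bounded on $P\setminus B$, uniformly in $t$.

On $B$, put $r=|x|$ and $\varepsilon=2(1-t)$. The radial and tangential eigenvalues of $G_t$ are
$$\lambda=\varepsilon+\beta r^m,\qquad\mu=\varepsilon+\gamma r^m,$$
with constants $\beta,\gamma>0$. Thus $L=\log\lambda+(n-1)\log\mu$, and (6) reads
$$S=r^{1-n}\Big(\frac{r^{n-1}L'}{\lambda}\Big)',\qquad
\frac{r^{n-1}L'}{\lambda}=m\,r^{\,n-2-m}\cdot\frac{r^m}{\lambda}\cdot\Big(\frac{\beta r^m}{\lambda}+(n-1)\frac{\gamma r^m}{\mu}\Big).$$
Each of the three factors is non-negative and non-decreasing in $r$, so $S\ge0$ on $B$. Therefore $S$ is bounded below on $P$ uniformly in $t$, and (5) applies. $\blacksquare$
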